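# GARCH RESIDUALS AS A LOCALLY REARRANGED I.I.D. SAMPLE, WITH APPLICATIONS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare the whole vector of quasi-maximum likelihood residuals of a stationary GARCH$(p,q)$ model with an i.i.d. sample. Assume that the innovation density is smooth, and cut the time axis into blocks of length $m_n\to\infty$. We couple the residuals with a standardized i.i.d. sample from the innovation law. With probability tending to one, after a rearrangement inside the blocks, the two vectors differ by at most $e^{-c\sqrt n}$ in every coordinate. The blocks may grow arbitrarily slowly, and the statement is false if they do not grow. Consequently, once the residuals are recorded to $o(\sqrt n)$ decimals, every statistic that ignores the order inside blocks has asymptotically its i.i.d. law, in total variation and uniformly over all such statistics. Applications are given to change-point tests, goodness-of-fit tests and their local power, and kernel density estimation. The proof rests on a local limit theorem for the score under random rearrangement.

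**1. Introduction and results.** Diagnostics for the models of Engle [10] and Bollerslev [4] are computed from residuals, and they are often calibrated as if the residuals were independent. This practice has been examined one statistic at a time. Kulperger and Yu [19] treated partial sums of powers of residuals and found that the effect of estimation disappears after normalization by the sample variance. Other work covers the Jarque–Bera test [11], the empirical process [2, 18], density estimators [16] and extreme quantiles [6]. For regression the phenomenon goes back to Pierce and Kopecky [21].

These results rest on expanding a given statistic in the parameter, so each carries its own restrictions. Moreover, autocorrelations of squared residuals do need a correction [20], unless the estimator is modified by sample splitting [7, 23]. This paper proves one theorem about the residuals themselves, which applies to all statistics that ignore the local order of the data.

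Let $p\ge1$ and $q\ge0$, and let

$$X_t=\sigma_t\varepsilon_t,\qquad \sigma_t^2=\alpha_0+\sum_{i=1}^p\alpha_iX_{t-i}^2+\sum_{j=1}^q\beta_j\sigma_{t-j}^2, \tag{1.1}$$

with i.i.d. innovations $\varepsilon_t$. Write $\theta=(\alpha_0,\dots,\alpha_p,\beta_1,\dots,\beta_q)$, and let $\theta_0$ be its true value. We make two assumptions throughout.

**(A)** The point $\theta_0$ is interior to a compact set $\Theta$ of vectors with positive coordinates and $\sum\beta_j<1$. At $\theta_0$ the polynomials $\sum_{i\ge1}\alpha_ix^i$ and $1-\sum\beta_jx^j$ are coprime, and the top Lyapunov exponent of Bougerol and Picard [5] is negative. The process $\{X_t\}$ is the strictly stationary solution of (1.1).

**(B)** $E\varepsilon_0=0$, $E\varepsilon_0^2=1$ and $E\varepsilon_0^4<\infty$. The density $f$ of $\varepsilon_0$ is positive and continuous, and twice continuously differentiable off the origin. The function

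$$s(x)=-\tfrac12\{1+xf'(x)/f(x)\}$$

satisfies $|s'(x)|\le C(1+|x|)$ for $x\neq0$.

Assumption (A) allows integrated GARCH models. Assumption (B) holds for the normal law, the Laplace law and Student laws with more than four degrees of freedom.

Given $X_1,\dots,X_n$, let $\sigma_t^2(\theta)$ follow the recursion in (1.1), started from $X_t=0$ and $\sigma_t^2(\theta)=\alpha_0/(1-\sum\beta_j)$ for $t\le0$. This gives the truncated representation used in [3, 19]:

$$\sigma_t^2(\theta)=c_0(\theta)+\sum_{i=1}^{t-1}c_i(\theta)X_{t-i}^2. \tag{1.2}$$

The Gaussian quasi-maximum likelihood estimator $\hat\theta_n$ minimizes $\sum_{t\le n}\{\log\sigma_t^2(\theta)+X_t^2/\sigma_t^2(\theta)\}$ over $\Theta$. The residuals are $\hat\varepsilon_t=X_t/\sigma_t(\hat\theta_n)$.

Let $\nabla_t$ be the gradient at $\theta_0$ of the logarithm of the untruncated series (1.2). It is known [3, 12] that

$$\sqrt n(\hat\theta_n-\theta_0)=O_P(1),\qquad E\nabla_0\nabla_0'\ \text{is finite and nonsingular}. \tag{1.3}$$

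For $z\in\mathbb R^n$ put

$$Q(z)=n^{-1}\sum_{t=1}^n z_t^2,\qquad z^\circ=z/\sqrt{Q(z)}.$$

Let $m_n$ be an even integer. Cut $\{1,\dots,n\}$ into consecutive blocks of length $m_n$, of which the last may be shorter. A *block permutation* maps each block onto itself. A set or a function is *block-symmetric* if it is invariant under block permutations of the coordinates.

**THEOREM 1.1.** *There is a constant $c>0$, depending only on $\theta_0$ and $f$, with the following property. Let $m_n\to\infty$. On an extension of the probability space there are, for each $n$, a vector $Z=(Z_1,\dots,Z_n)$ of i.i.d. variables with density $f$ and a random block permutation $\pi$ such that*

$$P\Big\{\max_{1\le t\le n}\big|\hat\varepsilon_t-Z^\circ_{\pi(t)}\big|>e^{-c\sqrt n}\Big\}\to0 .$$

**REMARK 1.1.** The vector $Z$ is not the vector of true innovations, from which the residuals differ by terms of order $n^{-1/2}$. The theorem says that these errors turn one i.i.d. sample into another, apart from the scale and the local order. We know of no earlier coupling of this kind.

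Let $[z]$ denote $z$ rounded coordinatewise to $d_n$ decimals, where $d_n=o(\sqrt n)$ is arbitrary.

**COROLLARY 1.1.** *Let $m_n\to\infty$.*

(i) *As $n\to\infty$,*

$$\sup_A\big|P\{[\hat\varepsilon]\in A\}-P\{[Z^\circ]\in A\}\big|\to0,$$

*where $A$ ranges over all block-symmetric sets.*

(ii) *Let $\Psi_n$ be block-symmetric maps into normed spaces. Suppose that they are Lipschitz, with constants $e^{o(\sqrt n)}$, on $\{z:Q(z)=1,\ |\sum z_t|\le n/2\}$. Then*

$$\|\Psi_n(\hat\varepsilon)-\Psi_n(Z^\circ)\|=O_P(e^{-c\sqrt n/2}).$$

The condition $m_n\to\infty$ is necessary. Put $\kappa=E\varepsilon_0^4-1$. For blocks of fixed length $m$, let $\Xi_j(z)$ be the sum of $z_t^2-1$ over the $j$th block, and define

$$H_n(z)=n^{-1/2}\sum_{2\le j\le n/m}\Xi_j(z)\Xi_{j-1}(z).$$

**THEOREM 1.2.** *For every fixed $m\ge1$, $H_n(Z^\circ)$ converges in law to $N(0,m\kappa^2)$, whereas $H_n(\hat\varepsilon)$ converges in law to a centered normal law with strictly smaller variance. Hence the conclusion of Theorem 1.1 holds if and only if $m_n\to\infty$.*

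**REMARK 1.2.** The results of [19] need no density and allow any $\sqrt n$-consistent estimator. Ours use the smoothness of $f$ and the estimating equation of $\hat\theta_n$. In return, no condition beyond symmetry is placed on the statistic in Corollary 1.1(i). We do not claim convergence in total variation for the unrounded residuals.

**2. Applications.** The applications below parallel those of [19].

2.1. *Tests for structural change.* Fix an integer $k\ge1$. By Corollary 1.1(ii), the sums $\sum_{t\le j}\hat\varepsilon_t^k$ and $\sum_{t\le j}(Z_t^\circ)^k$ agree up to $O_P(e^{-c\sqrt n/2})$, simultaneously at all block ends $j$. Allowing for one incomplete block gives

$$\max_{j\le n}\Big|\sum_{t\le j}\hat\varepsilon_t^k-\sum_{t\le j}(Z_t^\circ)^k\Big|\le2m_n\max_{t\le n}|Z_t^\circ|^k+o_P(1).$$

For normal innovations the right side is $O_P(m_n(\log n)^{k/2})$, with $m_n\to\infty$ as slowly as we please. The approximation in [19] has error $o_P(\sqrt n)$.

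More generally, Corollary 1.1(i) applies to any weighted CUSUM, scan, multiscale or segmentation procedure that reads the residuals through their blocks. Such a procedure may use its critical values for a standardized i.i.d. sample.

No local power is lost by using residuals. Let $g_1,g_2$ be bounded and continuously differentiable, with $\int g_if=0$ and $xg_i'(x)$ bounded. Fix $u^*\in(0,1)$. Under $P_n$, let the innovations be independent, with density

- $f$ for $t\le0$;
- $f(1+n^{-1/2}g_1)$ for $1\le t\le nu^*$;
- $f(1+n^{-1/2}g_2)$ for $nu^*<t\le n$.

Write $\varepsilon=(\varepsilon_1,\dots,\varepsilon_n)$.

**THEOREM 2.1.** *Let $m_n\to\infty$, and suppose that $m_n=o(n)$ or $g_1=g_2$. Then, uniformly over block-symmetric sets $A$,*

$$P_n\{[\hat\varepsilon]\in A\}-P_n\{[\varepsilon^\circ]\in A\}\to0 .$$

2.2. *Goodness-of-fit tests.* With a single block, Corollary 1.1(i) covers every function of the order statistics of the rounded residuals. Examples are statistics based on the empirical distribution, spacings, entropy or extremes, including those in which a shape parameter is estimated from the residuals.

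To test $f=f_0$ it is therefore enough to simulate standardized i.i.d. samples from $f_0$. No GARCH model has to be refitted. The rejection probability is within $o(1)$ of that of the same test applied to the unobservable $[\varepsilon^\circ]$. This holds uniformly over tests, under the null hypothesis, under any fixed alternative satisfying (B), and under the local alternatives of Theorem 2.1 with $g_1=g_2$.

The Jarque–Bera and Shapiro–Wilk statistics are scale invariant and have polynomial Lipschitz constants on the set in Corollary 1.1(ii). Their i.i.d. limit theory thus holds for unrounded residuals.

2.3. *Kernel density estimation.* Let $K$ be a Lipschitz probability density with compact support, and put

$$\hat f_n(x)=(nb_n)^{-1}\sum_{t=1}^nK\big((x-\hat\varepsilon_t)/b_n\big).$$

Let $f_n^\circ$ be the same estimator computed from $Z^\circ$.

**THEOREM 2.2.** *For any bandwidths $b_n\ge1/n$,*

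$$\sup_x|\hat f_n(x)-f_n^\circ(x)|=O_P(e^{-c\sqrt n/2}).$$

*If $b_n\to0$ and $nb_n/\log n\to\infty$, then $\sup_x|\hat f_n(x)-f(x)|=o_P(1)$.*

This is the usual bandwidth condition for i.i.d. data. Theorem 2.1 of [19] requires $nb_n^4\to\infty$.

**3. Proofs.** We first prove Theorem 1.1 and derive the other results from it. The lemmas used along the way follow at the end of the section.

The idea is that the residuals are close in law to an i.i.d. sample, tilted by a likelihood ratio and conditioned to have score zero. A local limit theorem shows that this conditioning cannot be detected once the order inside blocks is forgotten.

Several devices are borrowed. The random perturbation of the estimating equation is taken from Barber and Janson [1], who use it to construct approximately exchangeable copies of a sample. The likelihood expansion is that of local asymptotic normality [8]. The use of two rearrangements in Lemma 3.4 is due to Hoeffding [15]. The conditioning in Lemma 3.5 is in the spirit of Götze and Hipp [13].

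The constants $C$ and $\rho\in(0,1)$ may change from line to line. By (B), $s$ is locally Lipschitz and $|s(x)|\le C(1+x^2)$. Since $(xf)'=-2sf$ is integrable, $f$ is bounded and vanishes at infinity. Put $\iota=Es^2(\varepsilon_0)$. Integration by parts gives

$$Es(\varepsilon_0)=0,\qquad E(\varepsilon_0^2-1)s(\varepsilon_0)=1,\qquad E\varepsilon_0s'(\varepsilon_0)=2\iota. \tag{3.1}$$

Let $d=p+q$. By (1.3) there is a $(d+1)\times d$ matrix $B$ such that $B'\nabla_0$ has mean zero and covariance matrix $I$. For $h\in\mathbb R^d$ define

$$\theta_h=\theta_0+n^{-1/2}Bh,\qquad z_t(h)=X_t/\sigma_t(\theta_h),\qquad D_t(h)=B'\partial_\theta\log\sigma_t^2(\theta_h),$$

and

$$T_n(h)=\frac1{\sqrt n}\sum_{t=1}^n\{z_t^2(h)-Q(z(h))\}D_t(h),\qquad \Delta_n(h)=\frac1{\sqrt n}\sum_{t=1}^ns(z_t(h))D_t(h).$$

The map $(X_1,\dots,X_n)\mapsto z(h)$ is a triangular bijection of $\mathbb R^n$. Let $p_h=\prod_tf(z_t(h))/\sigma_t(\theta_h)$. This is the density of the data under which $z(h)$ is an i.i.d. sample from $f$, and $\Delta_n(h)=\partial_h\log p_h$. When $T_n(h)$ and $\Delta_n(h)$ are regarded as functions of $z=z(h)$, we write them as $T(z,h)$ and $\Delta(z,h)$.

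Let $P^0$ be the law of $(X_t)_{t\ge1}$ under which $z_1(0),z_2(0),\dots$ are i.i.d. with density $f$. Lemma 3.2 shows that $P\ll P^0$. Convergence in probability and tightness therefore pass from $P^0$ to $P$.

**PROOF OF THEOREM 1.1.** *Step 1: the estimating equation.* Let $S_\lambda$ multiply $\alpha_0,\dots,\alpha_p$ by $\lambda$ and leave the $\beta_j$ fixed. Then $\sigma_t^2(S_\lambda\theta)=\lambda\sigma_t^2(\theta)$. So the vector $e=\partial_\lambda S_\lambda\theta_0$ satisfies $e'\nabla_t=1$, and it does not lie in the range of $B$.

By (1.3) and the inverse function theorem, $\hat\theta_n=S_{\hat\lambda}\theta_{\hat h}$ with probability tending to one, where $\hat h=O_P(1)$. In these coordinates the criterion is

$$n\log\lambda+\sum_t\log\sigma_t^2(\theta_h)+nQ(z(h))/\lambda.$$

The first-order conditions give $\hat\lambda=Q(z(\hat h))$ and

$$T_n(\hat h)=0,\qquad \hat\varepsilon=z(\hat h)^\circ. \tag{3.2}$$

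*Step 2: an exponentially small perturbation.* Let $E_n$ be the event that

$$\sup_{|h|\le\log n}\|\partial_hT_n(h)+I\|\le\tfrac12\quad\text{and}\quad|T_n(0)|\le\tfrac14\log n.$$

By Lemma 3.3 its probability tends to one. On $E_n$, for $|u|\le\frac14\log n$, the map $h\mapsto h+T_n(h)-u$ is a contraction of the ball $|h|\le\log n$. Hence $T_n(h)=u$ has a unique solution $h(u)$ in this ball, and

$$|h(0)|\le2|T_n(0)|,\qquad|h(u)-h(0)|\le2|u|.$$

Let $a=\exp(-c_1\sqrt n/2)$, with $c_1$ from Lemma 3.5. Let $U\sim N(0,I)$ be independent of everything else, and let $\varphi_a$ be the density of $aU$. Put $\tilde h=h(aU)$, or $\tilde h=0$ if this is undefined, and put $\tilde Z=z(\tilde h)$.

With probability tending to one, $\hat h=h(0)$. Lemma 3.3 then gives $\max_t|z_t(\hat h)-\tilde Z_t|=o_P(a)$. By (3.2), for any $c<c_1/2$,

$$\max_t|\hat\varepsilon_t-\tilde Z_t^\circ|=o_P(\sqrt n\,a)=o_P(e^{-c\sqrt n}). \tag{3.3}$$

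*Step 3: total variation.* Let $Z$ be an i.i.d. sample from $f$. We claim that

$$\sup_A|P\{\tilde Z\in A\}-P\{Z\in A\}|\to0, \tag{3.4}$$

where $A$ ranges over block-symmetric Borel sets.

Fix $\eta>0$. Since $P\ll P^0$, there is a continuous function $\omega\ge0$ of $z_1(0),\dots,z_k(0)$, for some $k$, with compact support, such that $P^\omega=\omega P^0$ is a probability within $\eta$ of $P$ in total variation.

Call $(X,h)$ *regular* if $E_n$ holds and

$$|h|\le M,\qquad|\Delta_n(h)|\le M,\qquad|Q(z(h))-1|\le\eta_0,$$

$$|\det\partial_hT_n(h)|\le1+\eta,\qquad\omega(z(0))\le\omega(z(h))+\eta,$$

$$p_0/p_h\le(1+\eta)\exp\{-h'\Delta_n(h)-\iota|h|^2/2\}.$$

Here $\eta_0$ is the constant in Lemma 3.5. Apply Lemma 3.3, and for the last inequality expand $\log p_0$ by Taylor's formula about $h$. This shows that, for suitable $M$ and all large $n$, $h(aU)$ is defined and $(X,\tilde h)$ is regular with $P^\omega$-probability at least $1-\eta$.

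Take a smooth compactly supported $\zeta$, with $0\le\zeta\le1$, that equals one on the ball of radius $M$. Put

$$\psi_h(x)=\zeta(x)\exp(-h'x-\iota|h|^2/2).$$

Given the data, change variables from $aU$ to $h$ through $aU=T_n(h)$. This gives

$$P^\omega\{\tilde Z\in A\}\le\eta+\int_{|h|\le M}\int1\{(X,h)\text{ regular},\,z(h)\in A\}\,\omega(z(0))\,p_0\,\varphi_a(T_n(h))\,|\det\partial_hT_n(h)|\,dX\,dh .$$

Use regularity to replace $p_0$ by $p_h$, and recall that $z(h)$ is i.i.d. under $p_h$. The double integral is then at most

$$(1+\eta)^2\int_{|h|\le M}E\Big[1\{Z\in A,\,|Q(Z)-1|\le\eta_0\}\,(\omega(Z)+\eta)\,\varphi_a(T(Z,h))\,\psi_h(\Delta(Z,h))\Big]dh .$$

By Lemma 3.6 this is at most $(1+\eta)^3P\{Z\in A\}+o(1)$, uniformly in $A$. Let $n\to\infty$ and then $\eta\to0$. Applying the resulting bound to complements as well proves (3.4).

*Step 4: coupling.* Sort each vector increasingly inside each block. By (3.4), there is a vector $Y$ with the law of the sorted $Z$ that equals the sorted $\tilde Z$ with probability tending to one. Apply an independent uniform block permutation to $Y$, and call the result $Z$. This vector is i.i.d. with density $f$. With probability tending to one, $\tilde Z_t=Z_{\pi(t)}$ for all $t$ and some block permutation $\pi$. The theorem now follows from (3.3). □

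**PROOF OF COROLLARY 1.1.** Both $\hat\varepsilon$ and $Z^\circ$ lie in the set in (ii) with probability tending to one, so (ii) is immediate.

For (i), it suffices to show that, with probability tending to one, no $Z_t^\circ$ lies within $e^{-c\sqrt n}$ of a rounding boundary. With probability tending to one, $|Z_t|\le n^{1/3}$ and $R_t=\sum_{j\ne t}Z_j^2\in[n/2,2n]$ for all $t$. In this range, given $R_t$, the map $Z_t\mapsto Z_t^\circ$ has derivative bounded below by a positive constant. Since $f$ is bounded, a union bound gives a probability of at most

$$o(1)+Cn^{4/3}10^{d_n}e^{-c\sqrt n}\to0.\qquad□$$

**PROOF OF THEOREM 1.2.** Let $D_t=B'\nabla_t$, let $\mathcal I_2$ be the second block, and put

$$b=m^{-1}\sum_{t\in\mathcal I_2}E\,\Xi_1(\varepsilon)D_t.$$

The derivative $\partial_hH_n(z(h))$ is $-n^{-1}$ times a sum of terms $\Xi_{j\pm1}z_t^2D_t(h)$, with $t$ in the $j$th block. The terms containing $\Xi_{j+1}$ are centered. The argument of Lemma 3.3 shows that this derivative tends to $-b$, uniformly on bounded sets.

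That lemma also gives $\hat h=T_n(0)+o_P(1)$. Standardization changes $H_n$ by $o_P(1)$, both at $z(\hat h)$ and at $Z$. Therefore

$$H_n(\hat\varepsilon)=H_n(z(0))-b'T_n(0)+o_P(1).$$

Under $P^0$ the right side is, up to $o_P(1)$, the martingale $n^{-1/2}\sum_t(z_t^2-1)(\Xi_{j(t)-1}-b'D_t)$, where $j(t)$ is the block of $t$. Its limit law is $N(0,\kappa(m\kappa-|b|^2))$. The convergence is mixing ([14], Theorem 3.2), so the same limit holds under $P$. The same argument, without the term in $b$, gives the limit of $H_n(Z^\circ)$.

It remains to check that $b\neq0$. The first coordinate of $\nabla_t$ is a constant multiple of $\sigma_t^{-2}$. Since $e'\nabla_t=1$, it is an affine function of $D_t$. It is strictly decreasing in $\varepsilon_j^2$ for each $j<t$, so its covariance with $\Xi_1$ is negative for every $t\in\mathcal I_2$. Thus $b\ne0$.

Finally, $H_n$ is block-symmetric and has a polynomial Lipschitz constant on $\{Q=1\}$. The coupling in Theorem 1.1 is therefore impossible along any subsequence on which $m_n$ is constant. □

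**PROOF OF THEOREM 2.1.** We have $dP_n/dP=R_n(\varepsilon)$, where

$$R_n(z)=\prod_{t\le n}\{1+n^{-1/2}g_{i(t)}(z_t)\}$$

and $i(t)$ indicates the regime. These densities are bounded in $L^2(P)$. Define $\bar R_n$ by moving the change point to an end of its block. Then $\bar R_n$ is block-symmetric, and $\bar R_n(\varepsilon)/R_n(\varepsilon)\to1$ in probability.

The proof of Lemma 3.2 gives $\sum_t|\log(z_t(0)/\varepsilon_t)|<\infty$ a.s., so $\bar R_n(z(0))/\bar R_n(\varepsilon)\to1$. Next,

$$\partial_h\log\bar R_n(z(h))=-\frac1{2n}\sum_t\frac{z_tg_{i(t)}'(z_t)}{1+n^{-1/2}g_{i(t)}(z_t)}D_t(h).$$

This tends to zero uniformly on bounded sets, as in Lemma 3.3, because $B'\nabla_t$ is centered. Hence $\bar R_n(\tilde Z)/R_n(\varepsilon)\to1$ in probability.

For each $L$, (3.4) now gives, uniformly in block-symmetric $A$,

$$E(R_n(\varepsilon)\wedge L)1_A(\tilde Z)=E(\bar R_n(\tilde Z)\wedge L)1_A(\tilde Z)+o(1)=E(R_n(\varepsilon)\wedge L)1_A(\varepsilon)+o(1).$$

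Letting $L\to\infty$ shows that $P_n\{\tilde Z\in A\}-P_n\{\varepsilon\in A\}\to0$ uniformly. By (3.3), (3.4) and the proof of Corollary 1.1, $P\{[\hat\varepsilon]=[\tilde Z^\circ]\}\to1$. By contiguity the same holds under $P_n$. □

**PROOF OF THEOREM 2.2.** The first assertion is Corollary 1.1(ii).

Let $f_{n,b}$ be the kernel estimator based on $Z$ with bandwidth $b$, and put $v=\sqrt{Q(Z)}$. Then $f_n^\circ(x)=vf_{n,vb_n}(vx)$, and $v\to1$ in probability. Einmahl and Mason [9] show that, for uniformly continuous $f$ and the stated bandwidths,

$$\sup_{b_n/2\le b\le2b_n}\|f_{n,b}-f\|_\infty\to0.$$

Since also $\sup_x|vf(vx)-f(x)|\to0$, the second assertion follows. □

We turn to the lemmas. The first one expresses $D_t$ through the residuals.

A *word* $w$ is a finite string of letters $\mathsf a_1,\dots,\mathsf a_p,\mathsf b_1,\dots,\mathsf b_q$. A letter with index $i$ has length $i$, and $|w|$ is the total length. Let $(Z_t)_{t\in\mathbb Z}$ be i.i.d. with density $f$. A letter that ends at cumulative length $j$ has value $\alpha_iZ_{t-j}^2$ if it is $\mathsf a_i$, and value $\beta_i$ if it is $\mathsf b_i$. Let $W_t(w)$ be the product of these values. The empty word has weight one.

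Iterating (1.1) shows that the conditional variance generated by $\theta$ and $Z$ is $\alpha_0\sum_wW_t(w)$. Grouping words by their initial segment, up to and including the first letter $\mathsf a_i$, gives the series (1.2). Hence the gradient of its logarithm, with the data held fixed, is

$$\sum_wg(w)W_t(w)\Big/\sum_wW_t(w). \tag{3.5}$$

Here $g(w)$ is the gradient of the logarithm of the monomial in $\theta$ carried by that initial segment. If $w$ has no letter $\mathsf a_i$, the monomial is $\alpha_0W_t(w)$. Near $\theta_0$ we have $|g(w)|\le C(1+|w|)$.

For $0\le\ell\le\infty$, let $D_t^{(\ell)}(\theta)$ be $B'$ times (3.5), with $Z_j$ replaced by zero for $j<t-\ell$. When $z(h)=(Z_1,\dots,Z_n)$, we have $D_t(h)=D_t^{(t-1)}(\theta_h)$. The sequence $D_t^{(\infty)}(\theta_0)$ is stationary and ergodic, with mean zero and covariance matrix $I$.

**LEMMA 3.1.** *There is a stationary sequence $V_t\ge1$, with $EV_0^\delta<\infty$ for some $\delta>0$, such that the following hold for all $\ell$ and all $\theta$ near $\theta_0$.*

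(i) *$|D_t^{(\ell)}(\theta)|\le C(1+\log V_t)$ and $\|D_t^{(\ell)}(\theta)-D_t^{(\infty)}(\theta)\|_2\le C\rho^\ell$. Moreover, $D_t^{(\ell)}(\theta)$ is continuous in $\theta$, and it tends a.s. to $D_t^{(\infty)}(\theta_0)$ as $\ell\to\infty$ and $\theta\to\theta_0$.*

(ii) *Replace $(Z_1,Z_2)$ by $(r\cos\vartheta,r\sin\vartheta)$, where $r^2=Z_1^2+Z_2^2$. Then, for $t\ge1$,*

$$|D_t^{(\ell)}|\le KV_t,\qquad|\partial_\vartheta D_t^{(\ell)}|\le K\rho^tV_t^2,$$

*where the random variable $K<\infty$ does not depend on $t$, $\ell$, $\theta$ or $\vartheta$.*

**PROOF.** Multiplying $\theta_0$ by $1+\eta$ multiplies each entry of the matrices of [5] by at most $1+\eta$. For small $\eta$, the Lyapunov exponent at $(1+\eta)\theta_0$ is therefore negative. By Lemma 2.3 of [3], the stationary conditional variance at this parameter has a finite moment of some positive order.

Let $\theta\le(1+\eta)^{1/2}\theta_0$ coordinatewise. Each letter is then smaller, by a factor of at least $(1+\eta)^{1/2}$, than it is at $(1+\eta)\theta_0$. A word has at least $|w|/\max(p,q)$ letters. So, with $V_t$ a constant multiple of that conditional variance,

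$$\sum_w(1+|w|)\rho^{-|w|}W_t(w)\le V_t. \tag{3.6}$$

This remains true when some of the $Z_j$ are replaced by zero.

The denominator of (3.5) is at least one. By Jensen's inequality and (3.6), the weighted mean of $|w|$ is at most $C\log V_t$. This proves the first bound in (i).

Truncation affects only words with $|w|>\ell$, so

$$|D_t^{(\ell)}-D_t^{(\infty)}|\le C(1+\log V_t)\min(1,\rho^\ell V_t).$$

Now use $\min(1,x)\le x^{\delta/4}$, taking $\delta\le1$, to get the $L^2$ bound. Continuity follows from (3.6) by dominated convergence.

For (ii), each of $Z_1^2$ and $Z_2^2$ occurs at most once in a weight. The modified weight and its $\vartheta$-derivative are thus at most $2r^4Z_1^{-2}Z_2^{-2}$ times the original untruncated weight. The derivative vanishes unless $|w|\ge t-2$. Apply (3.6) and the quotient rule. □

**LEMMA 3.2.** *The law of $(X_t)_{t\ge1}$ under $P$ is absolutely continuous with respect to $P^0$.*

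**PROOF.** Condition on $(\varepsilon_t)_{t\le0}$, and put $y_t=\log(\sigma_t^2/\sigma_t^2(\theta_0))$. Since $c_i\le C\rho^i$,

$$0\le y_t\le C\rho^t\sum_{j\ge0}\rho^jX_{-j}^2,$$

and the series converges a.s. The conditional log-likelihood ratio of $X_1,\dots,X_n$ with respect to $P^0$ is

$$\sum_{t\le n}\int_0^{y_t}s(\varepsilon_te^{y/2})\,dy.$$

Its terms are bounded by $Cy_te^{y_t}(1+\varepsilon_t^2)$, so it converges a.s. to a finite limit under $P$. This implies absolute continuity of the conditional law ([22], Chapter VII, Section 6). Integrating over the past completes the proof. □

**LEMMA 3.3.** *Under $P^0$, $T_n(0)$ and $\Delta_n(0)$ are tight. Uniformly in $|h|\le\log n$, in probability,*

$$\max_{t\le n}\Big|\log\frac{z_t(h)}{z_t(0)}\Big|\to0,\qquad\max_{t\le n}|\partial_hz_t(h)|\to0,\qquad Q(z(h))\to1,$$

$$\partial_hT_n(h)\to-I,\qquad\partial_h\Delta_n(h)\to-\iota I.$$

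**PROOF.** We use the standard bounds of [3, 12]. Near $\theta_0$, the derivatives of $c_i$ of order $j\le3$ are at most $C(1+i)^jc_i$, and $c_i\le C\rho^i$. Hence, for every $\gamma\in(0,1]$, the first three derivatives of $\sigma_t^2(\theta)$, divided by $\sigma_t^2(\theta)$, are at most

$$C\Big(1+\sum_{i<t}i^3\rho^{i\gamma}|X_{t-i}|^{2\gamma}\Big).$$

Under $P^0$ the $X_t^2$ are dominated by a stationary sequence with a fractional moment. Taking $\gamma$ small, we see that the first three derivatives of $\log\sigma_t^2(\theta)$ are bounded by predictable variables $Y_t$ whose moments of every order are bounded in $t$. In particular, $\max_{t\le n}Y_t=o_P(n^{1/8})$.

We have $\partial_hz_t=-z_tD_t/(2\sqrt n)$ and $\max_t|z_t(0)|=o_P(n^{1/4})$. The first three limits follow.

Put $\dot D_t=B'\partial_\theta^2\log\sigma_t^2(\theta_h)B$. Then

$$\partial_hT_n=\frac1n\sum_t\{(z_t^2-Q)\dot D_t-z_t^2D_tD_t'\}+\Big(\frac1n\sum_tD_t\Big)\Big(\frac1n\sum_tz_t^2D_t\Big)',$$

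$$\partial_h\Delta_n=\frac1n\sum_t\{s(z_t)\dot D_t-\tfrac12z_ts'(z_t)D_tD_t'\}.$$

Both $D_t$ and $\dot D_t$ differ from their values at $h=0$ by $o_P(1)$, uniformly in $t$ and $h$. The functions $x^2$, $s(x)$ and $xs'(x)$ are continuous off zero and are $O(1+x^2)$. By dominated convergence and the independence of $z_t(0)$ and $Y_t$, we may therefore put $h=0$ in these averages at a cost of $o_P(1)$.

At $h=0$ the terms in $\dot D_t$ are martingale averages, up to $o_P(1)$, and they vanish in the limit. The other terms converge by Lemma 3.1(i), the ergodic theorem and (3.1). Finally,

$$T_n(0)=n^{-1/2}\sum_t(z_t^2-1)D_t+o_P(1),$$

and tightness follows from the variance formula for martingales. □

In the remaining lemmas, $Z=(Z_1,\dots,Z_n)$ is i.i.d. with density $f$, and $\mathcal G_n$ is the $\sigma$-field of block-symmetric events. The function $\omega=\omega(Z_1,\dots,Z_k)$ is fixed, bounded and nonnegative. We write $\xi_t=Z_t^2-1$ and $\mu=Q(Z)-1$. For $\tau,\lambda\in\mathbb R^d$ put

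$$F=\tau'T(Z,h)+\lambda'\Delta(Z,h)=\frac1{\sqrt n}\sum_{t=1}^n\{(\xi_t-\mu)\tau+s(Z_t)\lambda\}'D_t^{(t-1)}(\theta_h),$$

$$\chi_n(\tau,\lambda,h)=1\{|\mu|\le\eta_0\}\,E[\omega e^{iF}\mid\mathcal G_n].$$

The first of these lemmas treats fixed frequencies. It is the only place where $m_n\to\infty$ is used.

**LEMMA 3.4.** *For fixed $\tau$, $\lambda$, $h$ and $\eta_0>0$,*

$$\chi_n(\tau,\lambda,h)\to E\omega\cdot\exp\{-\tfrac12(\kappa|\tau|^2+2\tau'\lambda+\iota|\lambda|^2)\}\quad\text{in }L^1.$$

**PROOF.** Fix $\ell$, and let $\bar D_t=D_t^{(\ell)}(\theta_0)-ED_t^{(\ell)}(\theta_0)$. By Lemma 3.1(i),

$$\limsup_n\ n^{-1}\sum_t\|D_t^{(t-1)}(\theta_h)-\bar D_t\|_2^2\le C\rho^\ell .$$

Since $\ell$ is arbitrary, $n^{-1}\sum_tD_t^{(t-1)}(\theta_h)\to0$ in probability. The terms of $F$ that contain $\mu$ are therefore $o_P(1)$.

By orthogonality of martingale differences, the rest of $F$ is within $C\rho^\ell+o(1)$ in $L^2$ of

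$$F_\ell(Z)=n^{-1/2}\sum_{\ell<t\le n}G_t(Z),\qquad G_t=\{\xi_t\tau+s(Z_t)\lambda\}'\bar D_t.$$

By (3.1), $v_\ell=EG_t^2$ tends to $\kappa|\tau|^2+2\tau'\lambda+\iota|\lambda|^2$ as $\ell\to\infty$. So it suffices to show that $E[\omega e^{iF_\ell}\mid\mathcal G_n]\to e^{-v_\ell/2}E\omega$ in $L^2$. The expectation of the left side has this limit, by the central limit theorem for $\ell$-dependent variables.

Let $Z'_t=Z_{\pi(t)}$, where $\pi$ is an independent uniform block permutation. Given $\mathcal G_n$, the vectors $Z$ and $Z'$ are independent and have the same law. It remains to prove that

$$E\,\omega(Z)\omega(Z')e^{i\{F_\ell(Z)-F_\ell(Z')\}}\to e^{-v_\ell}(E\omega)^2. \tag{3.7}$$

Both factors of $G_t$ are centered, and they are independent. Hence $E[G_t\mid Z_j]=0$ for every $j$. Given $\pi$, the variables $G_t(Z)$ and $G_{t'}(Z')$ are therefore uncorrelated unless they share at least two coordinates.

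Sharing two coordinates requires indices $j\neq j'$ with $|j-j'|\le\ell$ and $|\pi(j)-\pi(j')|\le\ell$. The expected number of such pairs is $O(\ell^2)$ inside each block and $O(\ell^2)$ across each block boundary. The total is $O(n/m_n+1)=o(n)$. So the variance of $F_\ell(Z)-F_\ell(Z')$ given $\pi$ tends to $2v_\ell$ in probability.

With probability tending to one, $\{1,\dots,k\}$ is disjoint from its image under $\pi$. Delete the boundedly many summands that involve these $2k$ coordinates. Given $\pi$, the remaining sum is independent of $\omega(Z)$ and $\omega(Z')$. Its summands are uniformly square integrable and have a dependency graph of bounded degree. After truncation, the central limit theorem for bounded variables with such a graph ([17], Theorem 2) applies. This proves (3.7). □

The next lemma controls frequencies up to $e^{c_1\sqrt n}$. It is the source of the accuracy in Theorem 1.1.

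**LEMMA 3.5.** *There are positive constants $\eta_0$, $R$ and $c_1$, depending only on $\theta_0$ and $f$, with the following property. For each $M$ and all large $n$,*

$$E|\chi_n(\tau,\lambda,h)|\le C|\tau|^{-d-1}\qquad\text{whenever }|h|\le M\text{ and }R(1+|\lambda|)\le|\tau|\le e^{c_1\sqrt n}.$$

**PROOF.** *Reduction to finite range.* Let $\ell=\lceil C_1\log|\tau|\rceil$. Obtain $F^*$ from $F$ by replacing $D_t^{(t-1)}$ with $D_t^{(\ell)}$ for $t>\ell$. Use orthogonality for the martingale terms, and use $\|\mu\|_2=O(n^{-1/2})$ with the Cauchy–Schwarz inequality for the others. Lemma 3.1(i) then gives

$$E|F-F^*|\le C|\tau|\rho^\ell\le C|\tau|^{-d-1},$$

provided that $C_1$ is large.

*Independent swaps.* Choose odd indices $t_1,\dots,t_N$, with $N\ge n/(5\ell)$, so that the windows $[t_j-\ell,\,t_j+\ell+1]$ are disjoint subsets of $(k,n]$. Since $m_n$ is even, $t_j$ and $t_j+1$ lie in the same block.

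Let $\mathcal H$ be generated by the unordered pairs $\{Z_{t_j},Z_{t_j+1}\}$ and by all other coordinates. Then $\mathcal G_n\subset\mathcal H$, and $\omega$ and $\mu$ are $\mathcal H$-measurable. Given $\mathcal H$, the orders of the pairs are independent and uniform. Apart from $\mu$, no summand of $F^*$ involves two of the pairs.

Write $|\tau|\Gamma_j/\sqrt n$ for the change in $F^*$ when pair $j$ is swapped, and put $x=|\tau|/(2\sqrt n)$. Then

$$|E[\omega e^{iF^*}\mid\mathcal H]|\le C\prod_{j=1}^N|\cos(x\Gamma_j)|. \tag{3.8}$$

Here $\Gamma_j$ is the change in

$$\sum_t\{(\xi_t-\mu)u+s(Z_t)v\}'D_t^{(\ell)}(\theta_h),\qquad u=\tau/|\tau|,\quad v=\lambda/|\tau|.$$

It depends only on $\mu$ and the coordinates in window $j$.

Write pair $j$ as $(r_j\cos\vartheta_j,\,r_j\sin\vartheta_j)$, and regard $\Gamma_j$ as a function of $\vartheta_j$, with $\mu$ a free parameter. This function vanishes at $\vartheta_j=\pi/4$. Call $j$ *good* if $r_j\le L$ and, for every $|\mu|\le\eta_0$, the function is $L$-Lipschitz and reaches absolute value $1/L$. These events do not involve the angles, and they are independent for different $j$.

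*Good indices have positive probability.* We claim that, for suitable $L$, $\eta_0$, $R$ and $p_*>0$,

$$P\{j\text{ is good}\}\ge p_*, \tag{3.9}$$

uniformly in all parameters under consideration.

By stationarity we may place the pair at $(1,2)$. Since $\sum_t\rho^t(1+Z_t^2)V_t^2<\infty$ a.s., Lemma 3.1(ii) bounds the Lipschitz constant by a finite random variable. This bound does not depend on $\ell$, $\theta$, $u$, $v$ or $\mu$, provided that $|v|,|\mu|\le1$.

The same lemma dominates the series for $\Gamma_j$. As $\ell\to\infty$, $\theta\to\theta_0$ and $(v,\mu)\to0$, the value of $\Gamma_j$ at the actual angle therefore tends a.s. to $u'\Gamma$, uniformly in $u$. Here

$$\Gamma=\sum_{t\ge1}\{\xi_tD_t-\xi_t^{\rm sw}D_t^{\rm sw}\},\qquad D_t=D_t^{(\infty)}(\theta_0),$$

and the superscript indicates that $Z_1$ and $Z_2$ have been swapped. By Lemma 3.1(i), this series also converges in $L^2$.

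Suppose that $u'\Gamma=0$ a.s. for some unit vector $u$. Let $\mathcal F_t=\sigma(Z_j:j\le t)$. The terms with $t\ge3$ have conditional mean zero given $\mathcal F_1$, and the first two terms give

$$0=E[u'\Gamma\mid\mathcal F_1]=\xi_1\big(u'D_1-E[u'D_2\mid\mathcal F_0]\big).$$

Thus $u'D_1=E[u'D_2\mid\mathcal F_0]$. Since $u'D_1$ and $u'D_2$ have the same $L^2$ norm, they are equal a.s. By ergodicity $u'D_1$ is constant, which contradicts the fact that its variance is one.

Hence $E\min(|u'\Gamma|,1)$ is positive for every unit vector $u$. By continuity it is bounded away from zero on the unit sphere. Choose $L$ large, and then $R$ large and $\eta_0$ small. Increasing $R$ makes $\ell$ large and $v$ small, and $\theta_h\to\theta_0$ uniformly in $|h|\le M$. This proves (3.9).

*Integration over the angles.* Condition on the radii $r_j$ and on all coordinates outside the pairs. This fixes $\mu$ and the set of good indices, and it leaves the angles independent. If $r_j\le L$, the conditional density of $\vartheta_j$ is bounded below, because $f$ is positive and continuous.

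Let $j$ be good and $|\mu|\le\eta_0$. Then $|\Gamma_j|$ is $L$-Lipschitz and its range contains $[0,1/L]$. Consequently

$$\int_0^{2\pi}\{1-|\cos(x\Gamma_j)|\}\,d\vartheta_j\ge\frac1L\int_0^{1/L}\{1-|\cos(xy)|\}\,dy\ge c_2\min(x^2,1).$$

By (3.9) and the independence of the good events,

$$E\Big[1\{|\mu|\le\eta_0\}\prod_j|\cos(x\Gamma_j)|\Big]\le\{1-c_3\min(x^2,1)\}^N\le\exp\Big\{-c_4\frac{\min(|\tau|^2,n)}{\log|\tau|}\Big\}.$$

If $R$ is large and $c_1$ is small, the last expression is at most $|\tau|^{-d-1}$ throughout the stated range. Together with (3.8) and the bound on $E|F-F^*|$, this proves the lemma. □

**LEMMA 3.6.** *Let $a$, $\varphi_a$ and $\psi_h$ be as in the proof of Theorem 1.1. For each $M$,*

$$1\{|\mu|\le\eta_0\}\int_{|h|\le M}E\big[\omega\,\varphi_a(T(Z,h))\,\psi_h(\Delta(Z,h))\mid\mathcal G_n\big]\,dh$$

*converges in $L^1$ to a constant that is at most $E\omega$.*

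**PROOF.** Write $\psi_h(y)=\int\hat\psi_h(\lambda)e^{i\lambda'y}d\lambda$. The function $\sup_{|h|\le M}|\hat\psi_h(\lambda)|$ decreases faster than any power of $|\lambda|$. By Fourier inversion, the expression in the lemma equals

$$(2\pi)^{-d}\int_{|h|\le M}\iint\hat\psi_h(\lambda)\,e^{-a^2|\tau|^2/2}\,\chi_n(\tau,\lambda,h)\,d\tau\,d\lambda\,dh .$$

For $|\tau|>e^{c_1\sqrt n}=a^{-2}$, the Gaussian factor is at most $e^{-|\tau|/2}$. Together with Lemma 3.5, this gives

$$e^{-a^2|\tau|^2/2}E|\chi_n|\le C\,1\{|\tau|\le R(1+|\lambda|)\}+C(1+|\tau|)^{-d-1}.$$

Lemma 3.4 and dominated convergence now yield convergence in $L^1$ to

$$E\omega\int_{|h|\le M}(2\pi\kappa)^{-d/2}E[\psi_h(\Delta_\infty)\mid T_\infty=0]\,dh .$$

Here $(T_\infty,\Delta_\infty)$ is centered normal, with covariance matrices $\kappa I$ and $\iota I$ and cross-covariance $I$.

Given $T_\infty=0$, the law of $\Delta_\infty$ is $N(0,(\iota-1/\kappa)I)$, which may be degenerate. Since $\zeta\le1$, the integrand is at most

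$$(2\pi\kappa)^{-d/2}\exp\{(\iota-1/\kappa)|h|^2/2-\iota|h|^2/2\}=(2\pi\kappa)^{-d/2}e^{-|h|^2/(2\kappa)}.$$

This is a probability density in $h$, and the lemma follows. □
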